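\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,amsfonts,bbm,mathtools}
\usepackage[text={5.7in,9.5in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bet}{\boldsymbol{\eta}}

\title{Ergodicity and scaling laws at blowout bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
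We study smooth maps that are expanding on an invariant boundary torus and have a normal Lyapunov exponent $\lambda$ close to zero. We assume neither a skew product structure nor hyperbolicity away from the torus. We prove that on-off intermittency of a set of orbits of positive volume forces Lebesgue measure to be conservative and ergodic near the torus. Given a bound on the length of bursts, we then unfold the blowout bifurcation. In the supercritical case there is a unique absolutely continuous invariant probability measure for every small $\lambda>0$, and this measure divided by $\lambda$ converges to an infinite invariant measure. In the subcritical case the basin of the torus has measure asymptotic to a multiple of $|\lambda|$. These are the linear laws conjectured by Ashwin, Aston and Nicol. We derive the bound on bursts from a topological condition for partially hyperbolic annulus maps, and prove it for chaotically driven logistic maps.
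\end{abstract}

\maketitle

\section{Introduction}

The maps in this paper have an invariant torus $\{x=0\}$, near which they take the form
\begin{equation}\label{e:F}
F(y,x)=\big(E(y)+\bO(x),\; e^{\xi(y)}x+\bO(x^2)\big),\qquad y\in\T^d,\ x\ge0,
\end{equation}
with $E$ an expanding map. In the coordinate $z=\ln x$, such a map approaches the \emph{chaotic walk}
\begin{equation}\label{e:walk}
\bar F(y,z)=(E(y),z+\xi(y))
\end{equation}
as $z\to-\infty$. The average step $\lambda$ of the walk is the normal Lyapunov exponent of the torus.

A change of sign of $\lambda$ is known as a blowout bifurcation. Ott and Sommerer \cite{OS} described two scenarios. In the supercritical one, the torus gives way to a larger attractor with on-off intermittency \cite{FY,PST,HPH}: long laminar phases near the torus alternate with bursts. In the subcritical one, the torus has a riddled basin that disappears at the bifurcation. Ashwin, Aston and Nicol \cite{AAN} analyzed a drift-diffusion model and a class of piecewise linear maps. For the latter they found that the mean distance to the invariant set, the Lyapunov exponents and the size of the basin are asymptotically linear in the parameter. They conjectured that these are general features of blowout bifurcations.

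Much of the rigorous theory replaces $E$ by noise. For stochastic differential equations, Baxendale \cite{Bax} proved that the stationary measure divided by $\lambda$ converges to an infinite measure. Infinite stationary measures for independently chosen maps with $\lambda=0$ are studied in \cite{BBE,BB,GHL}. Homburg and Rabodonandrianandraina \cite{HR} treat deterministic driving. For skew products of interval diffeomorphisms close to \eqref{e:walk}, with $\lambda=0$, they show that almost every orbit bursts infinitely often, but with frequency zero. For the walk \eqref{e:walk} itself there are sharp results on exit times \cite{GQX} and on historic behavior \cite{BM,BC}; for nonlinear skew products, ergodicity of Lebesgue measure is a hypothesis in \cite[Theorem~B]{BC}. Tsujii \cite{T2} constructs physical measures for generic partially hyperbolic surface maps, which does not describe a given bifurcating family. Moreover, as stressed in \cite{ACT}, most systems with an invariant subspace are not skew products.

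We determine the invariant measures at and after the bifurcation, and prove the linear laws, for general maps of the form \eqref{e:F}. The mechanism is that laminar phases smooth out densities. Near the bifurcation they are long enough to undo the distortion caused by the bursts, however that distortion arises.

\subsection{The class of maps}

Let $M$ be a compact smooth manifold of dimension $d+1\ge2$ with a boundary component $N=\T^d$. Fix a collar $\T^d\times[0,1]$ of $N$, disjoint from the rest of $\partial M$, with coordinates $(y,x)$. Extend $x$ smoothly to $M$, with values in $(1,2]$ outside the collar. In the theorems, $x$ may be replaced by any function comparable to the distance to $N$. Write $\Leb$ for a smooth volume on $M$.

\begin{definition}
The space $\mathcal S$, with the $C^\infty$ topology, consists of the smooth maps $F:M\to M$ such that
\begin{enumerate}
\item $F^{-1}(N)=N$ and $E=F|_N$ is expanding;
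\item $\det DF\ne0$ at all points of $N$ and at almost all points of $M$.
\end{enumerate}
\end{definition}

Each $F\in\mathcal S$ satisfies \eqref{e:F}. Let $\nu$ be the absolutely continuous invariant probability measure of $E$, write $S_n\xi=\sum_{i<n}\xi\circ E^i$, and put
\[
\lambda(F)=\int\xi\,d\nu,\qquad \sigma^2(F)=\lim_{n\to\infty}\frac1n\int\big(S_n\xi-n\lambda(F)\big)^2\,d\nu .
\]
We call $F$ \emph{neutral} if $\lambda(F)=0$ and $\sigma^2(F)>0$. Given the first condition, the second says that some periodic orbit in $N$ has a nonzero normal exponent.

For a neighborhood $U$ of $N$, we measure the bursts up to time $n$ by
\[
B^U_n(p)=\sum_{i=0}^{n-1}\one_{M\setminus U}(F^ip)\,\Big(1+\big|\ln|\det DF(F^ip)|\big|\Big).
\]
If $F$ has no critical points, this is comparable to the number of iterates outside $U$.

\subsection{Intermittency and ergodicity}

The first theorem involves no further assumption on the map.

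\begin{theorem}\label{t:ergodic}
Let $F_0\in\mathcal S$ be neutral. There are neighborhoods $\mathcal U$ of $F_0$ and $U$ of $N$, and $\delta>0$, with the following property. Suppose that $F\in\mathcal U$, that $\lambda(F)\ge0$, and that
\[
\mathcal I=\Big\{p\in M\;;\;\liminf_{n\to\infty}\tfrac1nB^U_n(p)<\delta\Big\}
\]
has positive Lebesgue measure. Then every forward invariant subset of $\mathcal I$ of positive measure contains almost all of $U$. Lebesgue measure is conservative and ergodic on $\bigcup_{n\ge0}F^n(U)$.
\end{theorem}

The \emph{essential basin} of $N$ is the set of points whose orbits visit each compact subset of $M\setminus N$ with frequency zero. In \cite{AAN} the two scenarios are distinguished by whether it has positive measure. For a neutral map without critical points, Theorem~\ref{t:ergodic} gives a zero-one law: the essential basin is a null set, or it contains almost every point near $N$.

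\subsection{Unfolding the bifurcation}

A \emph{blowout family} is a continuous family $F_a\in\mathcal S$, with $a$ near $0$, such that $F_0$ is neutral and $\lambda_a=\lambda(F_a)$ has the sign of $a$. The map on $N$ and its measure $\nu_a$ may depend on $a$. We write $\sigma^2=\sigma^2(F_0)$. A \emph{trap} is an open set $O$, possibly empty, with $\overline O\cap N=\emptyset$ and $F_0(\overline O)\subset O$.

\begin{definition}
A blowout family has \emph{short bursts} outside the trap $O$ if for each neighborhood $U$ of $N$ and each $\delta>0$ there are $C,a_0>0$ with
\begin{equation}\label{e:short}
\Leb\{p\;;\;F_a^n(p)\notin O,\ B_n^U(p)\ge\delta n\}\le Cn^{-4}\qquad\text{for } n\ge1,\ |a|\le a_0 .
\end{equation}
\end{definition}

The condition excludes attractors and very sticky sets away from $N$ and $O$. It is verified for several classes of maps below. An \emph{initial distribution} is a probability measure on $M$ with a smooth density that vanishes near $\partial M\setminus N$. We write $\mu\Rightarrow\mu_0$ if $\int x^t\,d|\mu-\mu_0|\to0$ for every $t>0$.

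\begin{theorem}[Supercritical blowout]\label{t:super}
Let $F_a$ be a blowout family with short bursts and $O=\emptyset$.
\begin{enumerate}
\item For every small $a\ge0$, the map $F_a$ has a nonzero absolutely continuous invariant measure $\mu_a$ that is finite on compact subsets of $M\setminus N$. It is unique up to a factor, conservative, ergodic, and equivalent to $\Leb$ near $N$. For $a>0$ it can be normalized to a probability measure, whose basin has full Lebesgue measure. The measure $\mu_0$ is infinite and can be normalized by
\[
\mu_0\{x>\varepsilon\}\sim\frac{2}{\sigma^2}\ln\frac1\varepsilon,\qquad\varepsilon\downarrow0 .
\]
\item As $a\downarrow0$, we have $\mu_a/\lambda_a\Rightarrow\mu_0$. For each H\"older function $\varphi$ on $M$, the quotient $(\int\varphi\,d\mu_a-\int\varphi\,d\nu_a)/\lambda_a$ converges.
\item As $a\downarrow0$, the law of $x^{2\lambda_a/\sigma^2}$ under $\mu_a$ tends to the uniform law on $[0,1]$.
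\item For each initial distribution $P$, as $(a,s)\to(0,0)$ with $s>0$,
\[
\frac{\sqrt{\lambda_a^2+2\sigma^2s}-\lambda_a}{\sigma^2}\,\sum_{n=0}^\infty e^{-sn}(F_a^n)_*P\;\Rightarrow\;\mu_0 .
\]
\end{enumerate}
\end{theorem}

No parameters are excluded. By item (2), the mean distance to $N$ is asymptotic to $\lambda_a\int x\,d\mu_0$. By uniform boundedness, $\varphi$ may depend continuously on $a$. If there are no critical points, the choice $\varphi=\ln|\det DF_a|$ shows that the sum of the Lyapunov exponents of $\mu_a$ differs from that of $(F_a|_N,\nu_a)$ by $(c+o(1))\lambda_a$, for a constant $c$. For a skew product this difference is the fiber exponent. Item (3) is a form of the power law for the distribution of $x$ predicted by Fujisaka and Yamada. At $a=0$, item (4) and Karamata's theorem give the growth of the expected number of visits to a compact set $Y\subset M\setminus N$:
\[
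\lim_{n\to\infty}\frac{1}{\sqrt n}\int\sum_{i<n}\one_Y\circ F_0^i\,dP=\sigma\sqrt{2/\pi}\;\mu_0(Y).
\]

\begin{theorem}[Subcritical blowout]\label{t:sub}
Let $F_a$ be a blowout family with short bursts outside a trap $O$. Suppose that each neighborhood of $N$ contains a point whose $F_0$-orbit enters $O$. Then almost every $F_0$-orbit enters $O$. For each initial distribution $P$ there is $c(P)\ge0$ such that
\begin{align*}
P\{p\;;\;x(F_a^np)\to0\}&=\big(c(P)+o(1)\big)\,\frac{2|\lambda_a|}{\sigma^2},&&a\uparrow0,\\
\int\min\{n\;;\;F_a^np\in O\}\,dP(p)&=\big(c(P)+o(1)\big)\,\frac1{\lambda_a},&&a\downarrow0 .
\end{align*}
If the density of $P$ is positive on $N$, then $c(P)>0$.
\end{theorem}

\subsection{Maps with short bursts}

Let $M=\T\times[0,1]$ and $N=\{x=0\}$, and use the coordinate $\zeta=\ln x$. We also admit a \emph{repelling second boundary}. This means that $N'=\{x=1\}$ satisfies $F_a^{-1}(N')=N'$ for all $a$, and that $F_0$ is expanding on $N'$ with positive normal exponent. In that case we use $\zeta=\ln(x/(1-x))$ and take $O=\emptyset$.

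We say that $F_0$ satisfies the \emph{cone condition} if there are $\varkappa>0$ and $\beta_0>1$ such that $DF_0$ maps each vector with $|d\zeta|\le\varkappa|dy|$ to a vector with $\beta_0|d\zeta'|\le\varkappa|dy'|$ and $|dy'|\ge\beta_0|dy|$. A $C^1$ arc in the $(y,\zeta)$-cylinder is \emph{admissible} if it is tangent to these cones.

\begin{theorem}\label{t:annulus}
Let $F_a$ be a blowout family on the annulus, with a trap $O$. Assume that $F_0$ has no critical points and satisfies the cone condition. If the forward images under $F_0$ of each admissible arc meet $O$ or accumulate on $N$, then the family has short bursts outside $O$.
\end{theorem}

For such partially hyperbolic maps we thus have an alternative: either some admissible arc stays away from $N$ forever, or all conclusions of Theorem~\ref{t:super} hold.

\begin{example}
Take a skew product $(y,\zeta)\mapsto(my,\zeta+\xi(y)+R(y,\zeta))$ as in \cite{HR}, over the circle, with a neutral and a repelling boundary and with $R$ small in $C^1$. There is a periodic orbit on which $\xi$ has negative average (Appendix~\ref{a:walk}). The fibers over it are attracted to $N$, and some image of each admissible arc crosses them. So Theorems~\ref{t:annulus} and~\ref{t:super} apply, for every $m\ge2$.
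\end{example}

\begin{example}
Consider
\[
F_a(y,x)=\big(2y+\varepsilon x\sin2\pi y,\;e^{a+b\cos2\pi y}g(x)\big),
\]
with $g(0)=0$, $g'(0)=1$, $0<xg'/g<2$ and $e^{|b|}g<1$. For small $\varepsilon$ there are no critical points and the cone condition holds. The remaining hypotheses can be checked on the invariant segment $y=0$. If $b<0$ and $g(x)\le x$, Theorem~\ref{t:super} applies. If $b>0$, $g(x)\ge x$ on $[0,x_1]$ and $g(x_1)>e^bx_1$, Theorem~\ref{t:sub} applies with $O=\{x>x_1\}$.
\end{example}

\begin{example}
Short bursts do not require cones. Let $F_a(y,x)=(E(y),e^{a+\xi(y)}g(x))$ be a blowout family on $\T^d\times[0,1]$, with $g'>0$, $g'(0)=1$ and $g(x)<x$ for $x>0$. If $l<n$ is the last time at which an orbit is outside $U$, then
\[
-C\le\ln x_l\le la+S_l\xi(y)-cB^U_l ,
\]
with $c,C>0$ depending on $U$. Large deviation bounds for $S_l\xi$ now give \eqref{e:short}.
\end{example}

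Our last result is on the parametrically driven logistic map, the basic model of \cite{HPH}. It has a circle of critical points as soon as $\max e^\xi>2$.

\begin{theorem}\label{t:logistic}
Let $m\ge2$. Let $\xi:\T\to\R$ be real analytic, with mean zero, and not a coboundary for $y\mapsto my$. Suppose $\frac14\max e^\xi<x_+<\frac{m+1}{m+2}$. Then
\[
F_a(y,x)=\big(my,\;e^{a+\xi(y)}x(1-x)\big)
\]
is a blowout family on $\T\times[0,x_+]$ with short bursts and $O=\emptyset$.
\end{theorem}

\subsection{Methodology}

Near $N$ we compare $F$ with the walk \eqref{e:walk}. Because $\sigma^2>0$, different inverse branches of the walk produce transverse unstable directions. As a result the transfer operator contracts high derivatives of densities supported near $N$. Smoothing by transversality is due to Tsujii \cite{T1,T2,T3}; see also \cite{Fau,BE}. We need a local version, and prove it with the integration by parts that underlies the div-curl lemma \cite{Mur}.

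Away from $N$ we only use the chain rule. To balance gains and losses we attach a counter to the orbit, which goes up in bursts and down in laminar phases. Its zeros play the role of the hyperbolic times of \cite{ABV}. The extended system satisfies a Lasota--Yorke inequality, which leads to Theorem~\ref{t:ergodic}.

For the scaling laws we take a Laplace transform in $z$ of the equation for the occupation density, in the spirit of implicit renewal theory \cite{Gol}. All of them come from the fact that the transform has no pole on the positive axis. The appendices contain the material on chaotic walks and the proofs of Theorems~\ref{t:annulus} and~\ref{t:logistic}.

We do not treat invertible or nonuniformly hyperbolic dynamics on $N$, invariant manifolds of higher codimension, or displacement functions with a discontinuity.

\section{Approximation by chaotic walks}\label{s:approx}

Fix a neutral map $F_0$. The map $F$ ranges over a neighborhood $\mathcal U$ of $F_0$, which will be shrunk finitely many times. The letters $c,C$ denote positive constants that are uniform in $F$.

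Put $z=\ln x$. Give $M\setminus N$ a metric that equals $dy^2+dz^2$ on the half cylinder $\{z\le0\}$. Balls, densities, Sobolev norms and integrals without a specified measure refer to this metric. Let $L_F$ be the transfer operator, defined by $\int\varphi\,L_F\rho=\int(\varphi\circ F)\rho$. Images and preimages of null sets under $F$ are null, and we disregard null sets.

The function $z\circ F-z$ is bounded. By \eqref{e:F}, for fixed $n$ and for $z$ near $-\infty$, the local inverse branches of $F^n$ are in one-to-one correspondence with those of $\bar F^n$. Corresponding branches differ by $\bO(e^z)$, as do their derivatives up to any fixed order.

Fix an integer $k>(d+5)/2$, so that $H^k\subset C^2$. The next proposition is proved in Appendix~\ref{a:smooth}.

\begin{proposition}\label{p:smooth}
Given $\varepsilon>0$, there are $n_0$, $z_*$ and $C$ such that, for $\mathcal U$ small enough,
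\[
\|L_F^{n_0}\rho\|_{H^k}\le\varepsilon\|\rho\|_{H^k}+C\|\rho\|_{L^1}
\]
for all smooth $\rho$ with compact support in $\{z\le z_*\}$.
\end{proposition}

Choose smooth functions $\chi,\psi:\R\to[0,1]$ as follows. The function $\chi$ is supported in $(-1,1)$ and $\sum_{i\in\mathbb Z}\chi(\cdot+i)=1$. The function $\psi$ equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. Let $C_0$ bound the norms on $H^k(\T^d\times\R)$ of multiplication by $\psi(z-z_0)$ and by $\chi(z/W+i)$, for all $z_0$, $i$ and $W\ge1$. Apply Proposition~\ref{p:smooth} with $\varepsilon=(80e^2C_0^2)^{-1}$, and set
\[
T=F^{n_0},\qquad L=L_T .
\]
Fix $W\ge2$ with $|z\circ T-z|\le W$.

\emph{Until the appendices, the symbols $E,\xi,\lambda,\sigma^2$ refer to $T$.} The same goes for the operators $\mathcal L_t$ of Appendix~\ref{a:walk}, with leading eigenvalue $e^{\Lambda(t)}$, eigenfunction $v_t$ and eigenmeasure $\omega_t$. Passing from $F$ to $T$ multiplies $\lambda$, $\sigma^2$ and $\Lambda$ by $n_0$. We write $\bar L$ for the transfer operator of the walk $\bar T$.

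\begin{lemma}\label{l:barrier}
For $\mathcal U$ small enough there is $z_1<0$ with the following properties.
\begin{enumerate}
\item If $\lambda\ge0$, almost every $T$-orbit visits $\{z>z_1\}$ infinitely often.
\item Let $\lambda=0$ and $z'\le z_1$. Suppose that $h\ge0$ satisfies $h\ge Lh$ on $\{z\le z'\}$ and has a positive lower bound on $\{z'\le z\le z'+W\}$. Then $h$ has a positive lower bound on $\{z\le z'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\phi_t=v_{-t}(y)e^{tz}$ satisfies $\bar L\phi_t=e^{\Lambda(-t)}\phi_t$. Hence $L\phi_t=e^{\Lambda(-t)}\phi_t+\bO(e^z)$ for $0\le t\le1/2$. As $F_0$ is neutral, $\Lambda(-1/2)-\Lambda(-t)\ge c$ for all small $t>0$. Put $u^\pm=\phi_t\pm\phi_{1/2}$. There is $z_1$, independent of such $t$, with
\begin{equation}\label{e:barrier}
\pm\big(Lu^\pm-e^{\Lambda(-t)}u^\pm\big)\ge ce^{z/2}\quad\text{on }D=\{z\le z_1\},
\end{equation}
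and $ce^{tz}\le u^\pm\le Ce^{tz}$ on $\{z\le z_1+W\}$.

(1) Since $\lambda\ge0$, we have $\Lambda(-t)\le s$ with $s=Ct^2$. Write $L_D=\one_DL\one_D$. By \eqref{e:barrier}, $ce^{z/2}\le e^su^--L_Du^-$ on $D$. Telescoping gives
\[
c\sum_{n\ge0}e^{-s(n+1)}L_D^n(\one_De^{z/2})\le u^-\one_D .
\]
Let $w$ be the integral of $e^{z/2}$ over the set of points that never leave $D$. Integrating, we find $w/s\le C/t$. So $w\le Ct$ for all small $t$, and $w=0$.

(2) Now $\Lambda(-t)\ge0$, so $Lu^+>u^+$ on $D$. Take $c>0$, independent of $t$, with $cu^+\le h$ on $\{z'\le z\le z'+W\}$. Let $w=\max\{cu^+-h,0\}\one_{\{z\le z'\}}$. This function is integrable, and $w<Lw$ wherever $w>0$. Since $\int Lw=\int w$, it vanishes. Thus $h\ge cu^+$ on $\{z\le z'\}$. Let $t\downarrow0$.
\end{proof}

\begin{lemma}\label{l:balls}
Let $0<r\le1$ and $A>0$. For $\mathcal U$ small enough there are $z_2<0$ and $n_1$ such that every ball $Q$ of radius $r$, with center at a height $z_Q\le z_2$, has the following properties.
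\begin{enumerate}
\item For each compact $Y\subset\{z\le z_2\}$ there is $n$ with $\inf_Y\sum_{i\le n}L^i\one_Q>0$.
\item $\int e^{z/W}L^{n_1}\one_Q\ge Ae^{z_Q/W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The walk $\bar T_0$ of $T_0=F_0^{n_0}$ commutes with translations in $z$. By Lemma~\ref{l:cover} and compactness there is $n$ with the following property: the first $n$ images under $\bar T_0$ of any ball of radius $r/2$, centered at height $z_Q$, cover $\{|z-z_Q|\le2\}$. If $\mathcal U$ is small and $z_2$ is near $-\infty$, the inverse branches of $T^i$ and $\bar T_0^i$, $i\le n$, are within $r/2$ of each other on this set. So $\sum_{i\le n}L^i\one_Q\ge c$ there. The set contains all balls of radius $r$ centered at heights in $[z_Q-1,z_Q+1]$, and (1) follows by iteration.

The integral in (2) equals $\int_Qe^{z\circ T^{n_1}/W}$. With $\bar T_0$ in place of $T$, it is at least $c\,e^{n_1\Lambda(1/W)}e^{z_Q/W}$ for large $n_1$, by \eqref{e:RPF}. Here $c$ depends only on $r$, and $\Lambda(1/W)>0$. Choose first $n_1$, and then $\mathcal U$ and $z_2$.
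\end{proof}

\section{Counting bursts}\label{s:counter}

Put $\chi_i=\chi(z/W+i)$ for $i\ge1$ and $\chi_0=1-\sum_{i\ge1}\chi_i$. For $\alpha\in\{0,1\}$ define
\[
\|\rho\|_{(\alpha)}=\sum_{i\ge0}e^{-\alpha i}\|\chi_i\rho\|_{H^k}.
\]
We work in the completion of $C_c^\infty(\operatorname{int}M)$ for these norms.

Let $z_0\le\min\{z_*,z_1,-3W\}$; its value is fixed at the end of this section. Put
\[
\psi_0=\psi(z-z_0),\qquad\kappa=e^{z/W}\psi_0,\qquad U=N\cup\{z<z_0-1\}.
\]
Let $\theta:M\to[0,1]$ be smooth and equal to $1$ on $\{z\le z_0\}$. It will serve to remove trapped orbits, and $\theta\equiv1$ when there is no trap. Write $J=|\det DT|$. On $\{J>0\}$ define
\[
\psi_j=(1-\psi_0)\,\theta\,\chi(\ln J+j)\quad(j\ge2),\qquad\psi_1=(1-\psi_0)\,\theta-\sum_{j\ge2}\psi_j,
\]
and extend these functions by zero. They are smooth, and $\sum_{j\ge0}\psi_j=\theta$ almost everywhere. For $j\ge1$, points with $\psi_j>0$ lie outside $U$ and satisfy $J\ge e^{-j-1}$ and $j\le1+|\ln J|$.

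\begin{lemma}\label{l:steps}
There are $C_1$, independent of $z_0$ and $\theta$, and an integer $K\ge1$ such that
\begin{align*}
\|L(\psi_0\rho)\|_{(\alpha)}&\le\tfrac1{16}\|\rho\|_{(\alpha)}+\tfrac12C_1\int e^{\alpha z/W}\psi_0|\rho|,\\
\|L(\psi_j\rho)\|_{(\alpha)}&\le2^{Kj-j-3}\|\rho\|_{(\alpha)},\qquad j\ge1 .
\end{align*}
\end{lemma}

\begin{proof}
The function $\chi_lL(\psi_0\chi_i\rho)$ vanishes unless $|l-i|\le2$. Apply Proposition~\ref{p:smooth} to $\psi_0\chi_i\rho$ and sum over $i$ and $l$. This gives the first estimate, since $5e^2C_0^2\varepsilon=1/16$.

For $j\ge1$, the support of $\psi_j$ and its image lie in a fixed compact subset of $M\setminus N$. The map $T$ is injective on balls of radius $ce^{-j}$ around points of this support. So each point has at most $Ce^{Cj}$ preimages in it. The derivatives up to order $k+1$ of $\psi_j$ and of the inverse branches are at most $Ce^{Cj}$. Regular interior points are mapped to interior points, so $L(\psi_j\,\cdot)$ preserves $C_c^\infty(\operatorname{int}M)$. The chain rule gives the second estimate.
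\end{proof}

Consider the following Markov chain $(p_n,q_n)$ on $M\times\{0,1,2,\dots\}$. The first coordinate is an orbit: $p_{n+1}=T(p_n)$. With probability $\psi_0(p_n)$ the step is \emph{laminar}, and $q_{n+1}=\max\{q_n-1,0\}$. With probability $\psi_j(p_n)$, $j\ge1$, the step is a \emph{burst}, and $q_{n+1}=q_n+Kj$. With the remaining probability $1-\theta(p_n)$ the chain is killed.

Let $\bL$ be the operator that describes the evolution of densities $\brho=(\rho_q)_{q\ge0}$ under this chain. Then $\sum_q(\bL\brho)_q=L(\theta\sum_q\rho_q)$. With $\|\brho\|_{(\alpha)}=\sum_q2^{-q}\|\rho_q\|_{(\alpha)}$, Lemma~\ref{l:steps} gives
\begin{equation}\label{e:LY}
\|\bL\brho\|_{(\alpha)}\le\frac14\|\brho\|_{(\alpha)}+C_1\sum_q2^{-q}\int e^{\alpha z/W}\psi_0|\rho_q| .
\end{equation}
For $\alpha=0$ the last sum is at most the total mass of $|\brho|$. For $\alpha=1$ it equals
\[
Z(\brho)=\sum_q2^{-q}\int\kappa|\rho_q| .
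\]

Suppose that $q_1,\dots,q_n\ge1$. Then $q_n=q_0-n+\sum(Kj_i+1)$, where the sum is over the bursts at times $i<n$ and $j_i$ is the index of the burst. We have $j_i\le CB^U_{n_0}(p_i)$, because $\ln|\det DF|$ is bounded on $U$. Hence there is $\delta>0$ such that
\begin{equation}\label{e:busy}
q_1,\dots,q_n\ge1\quad\Longrightarrow\quad B^U_{nn_0}(p_0)\ge\delta n_0(n-q_0).
\end{equation}

The next lemma locates a ball on which an occupation density is bounded below. It is essential that the radius does not depend on $z_0$.

\begin{lemma}\label{l:locate}
There are $r\in(0,1]$ and $s_0>0$ with the following property, for $\mathcal U$ small enough. For each $z_0$ there are $z_3<z_0$ and $c>0$ such that, if $0\le s\le s_0$ and $g\ge0$ satisfy
\[
\|g\|_{(1)}\le6C_1,\qquad\frac12\le\int\kappa g\le1,\qquad g\ge e^{-s}L\big((1-\kappa)\psi_0g\big),
\]
then $\kappa g\ge c$ on a ball of radius $r$ with center in $\{z_3\le z\le z_0\}$.
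\end{lemma}

\begin{proof}
Put $g_i=\chi_i\psi_0g$ and $b_i=\int e^{z/W}g_i$. Then $\sum b_i\ge1/2$ and $\sum e^{-i}\|g_i\|_{H^k}\le6C_0C_1$. Call $i$ regular if $b_i>0$ and $e^{-i}\|g_i\|_{H^k}\le48C_0C_1b_i$. The other indices contribute at most $1/8$ to $\sum b_i$.

For regular $i$ we have $\|g_i\|_{C^1}\le Ce^ib_i$. Also $\sup g_i\ge2c_1e^ib_i$ with $c_1=1/(4eW)$, since the support of $g_i$ has volume at most $2W$. So $g_i\ge c_1e^ib_i$ on a ball $Q_i$, whose radius $r$ is independent of $i$ and $z_0$.

Apply Lemma~\ref{l:balls} with this $r$ and $A=32e/c_1$, and take $s_0$ with $e^{-s_0n_1}=1/2$. Choose $I$, depending on $z_0$, as follows. Orbits that start in the support of $\chi_i$ with $i>I$ should stay, for $n_1$ steps, in the region where $z\le z_2$, $\psi_0=1$ and $(1-\kappa)^{n_1}\ge1/2$. Then $g\ge\frac14L^{n_1}\sum_{i>I}g_i$, and therefore
\[
1\ge\int\kappa g\ge\frac14\sum_{i>I\text{ regular}}c_1e^ib_i\,Ae^{-i-1}=8\sum_{i>I\text{ regular}}b_i .
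\]
So the regular indices $i\le I$ contribute at least $1/4$ to $\sum b_i$. One of them has $b_i\ge1/(4I+4)$, and its ball $Q_i$ is as required.
\end{proof}

We now take $z_0\le z_2$, with $z_2$ from the preceding proof. We also take $z_0$ so near $-\infty$ that multiplication by $\kappa$ has norm at most $1$ for $\|\cdot\|_{(1)}$. Any smaller $z_0$ would do as well. This choice determines $U$, $K$ and $\delta$.

\section{Intermittent time series and ergodicity}

In this section $\theta\equiv1$, and $\mathcal I$ is defined with the above $U$ and $\delta$.

\begin{proposition}\label{p:sets}
Let $\lambda\ge0$. If $A\subset\mathcal I$ has positive measure and $T(A)\subset A$, then $A$ contains almost all of $U$.
\end{proposition}

\begin{proof}
We first show that, for almost every $p_0\in\mathcal I$, almost surely
\begin{equation}\label{e:diverge}
\sum_n2^{-q_n}\kappa(p_n)=\infty .
\end{equation}
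By \eqref{e:busy}, the counter is zero infinitely often. By Lemma~\ref{l:barrier}(1), there are infinitely many bursts. So there are infinitely many $n$ such that $q_{n+1}=0$ and step $n+1$ is a burst. For such $n$, step $n$ is laminar, $q_n\le1$ and $z(p_n)\ge z_0-1-W$. By the conditional Borel--Cantelli lemma, the sum of $\psi_0(p_n)$ over the times with $q_n\le1$ and $z(p_n)\ge z_0-1-W$ diverges. This proves \eqref{e:diverge}.

Let $0<\varepsilon<1/2$. Take a probability density $\rho\in C_c^\infty(\operatorname{int}M)$ with $\int_{M\setminus A}\rho\le\varepsilon$. As $Z\le1$ on probability densities, \eqref{e:LY} shows that $\brho=\bL^n(\rho,0,0,\dots)$ has $\|\brho\|_{(1)}\le2C_1$ for large $n$.

Start the chain with density $\brho$, and stop it before each step with probability $2^{-q}\kappa(p)$. Let $\bL'$ be the operator of the stopped chain. It is $\bL$ preceded by multiplication by $1-2^{-q}\kappa$, so it satisfies \eqref{e:LY} for $\alpha=1$ with $1/2$ in place of $1/4$. Put
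\[
\bG=\sum_{l\ge0}(\bL')^l\brho,\qquad g=\sum_q2^{-q}G_q .
\]
Then $\kappa g$ is the density of the point at which the chain stops. By \eqref{e:diverge} and the invariance of $A$,
\[
1-\varepsilon\le Z(\bG)=\int\kappa g\le1,\qquad\int_{M\setminus A}\kappa g\le\varepsilon .
\]
Summing the inequality for $\bL'$ gives $\|g\|_{(1)}\le2\|\brho\|_{(1)}+2C_1Z(\bG)\le6C_1$. Laminar steps do not increase the counter, so $\bG\ge\bL'\bG$ implies $g\ge L((1-\kappa)\psi_0g)$.

Lemma~\ref{l:locate} now provides a ball of radius $r$, with center in $\{z_3\le z\le z_0\}$, in which the complement of $A$ has volume at most $\varepsilon/c$. Let $\varepsilon\to0$ and take a limit point of the centers. We find that $A$ contains almost all of one such ball. By Lemma~\ref{l:balls}(1), it contains almost all of $\{z\le z_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ergodic}]
The first assertion follows from Proposition~\ref{p:sets}. Applied to $\mathcal I$ itself, it shows that $\Omega=\bigcup_nF^n(U)$ is contained in $\mathcal I$. So each forward invariant subset of $\Omega$ of positive measure equals $\Omega$. This implies ergodicity. It also excludes a wandering set $V\subset\Omega$ of positive measure, since $\bigcup_{n\ge1}F^n(V)$ would be forward invariant and disjoint from $V$.
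\end{proof}

The same proof shows that $T$ is conservative and ergodic on $\bigcup_nT^n(U)$.

\section{Average occupation times}\label{s:green}

Let $F_a$ be a blowout family with short bursts outside $O$, and let $|a|$ be small. Then $F_a(\overline O)\subset O$. Choose $\theta$ equal to $0$ on $\overline O$ and equal to $1$ outside $F_a^{-1}(O)$, for all small $a$. Carry out the construction of Section~\ref{s:counter}, with $K$ large enough to serve for $\theta\equiv1$ as well. We assume \eqref{e:short} for the resulting $U$ and $\delta/2$. The Borel--Cantelli lemma shows that
\begin{equation}\label{e:BC}
\text{almost every point whose orbit avoids $O$ belongs to $\mathcal I$.}
\end{equation}

Let $\rho$ be the density of an initial distribution $P$. It is $\bO(e^z)$, together with its derivatives. For small $s>0$ define
\[
\bG=\sum_{n\ge0}e^{-sn}\bL^n(\rho,0,0,\dots),\qquad G=\sum_qG_q=\sum_{n\ge0}e^{-sn}(L\theta)^n\rho .
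\]
Normalize by $R=\max\{Z(\bG),1\}$, and write
\[
\bH=\bG/R,\qquad h=G/R,\qquad u=\psi_0H_0 .
\]
These objects depend on $(a,s)$, but the constants below do not. By \eqref{e:LY}, $\|\bH\|_{(0)}$ is finite and
\begin{equation}\label{e:Hbound}
\|\bH\|_{(1)}\le2C_1+2\|\rho\|_{(1)}/R .
\end{equation}

\begin{lemma}\label{l:tail}
We have
\[
\int(1+|z|)(h-u)\le C,\qquad\sum_i(1+i)^2\|\chi_iH_1\|_{H^k}\le C .
\]
The functions $h$ form a precompact set in $L^1(Y)$, for each compact $Y\subset M\setminus N$.
\end{lemma}

\begin{proof}
Let $\Pi$ replace the component $q=0$ by zero. Decomposing at the last zero of the counter gives
\[
\Pi\bH=\sum_{n\ge1}e^{-sn}\bet_n,\qquad\bet_n=(\Pi\bL)^n(H_0,0,0,\dots).
\]
Only the restriction of $H_0$ to $\{z\ge z_0-1\}$ contributes, and by \eqref{e:Hbound} it is bounded in $H^k$. So $\|\bet_1\|_{(0)}\le C$, and $\bet_n$ is supported in $\{z\ge z_0-1-nW\}$. A path that contributes to $\bet_{n+1}$ has $q_0=0$, $q_1,\dots,q_n\ge1$ and $p_n\notin O$. By \eqref{e:busy} and \eqref{e:short}, the mass of $\bet_n$ is at most $Cn^{-4}$. Then \eqref{e:LY} with $\alpha=0$ gives $\|\bet_n\|_{(0)}\le Cn^{-4}$. Summation over $n$ yields both estimates.

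Each $H_q$ is bounded in $H^k$ on compact sets. It remains to see that $\sum_{q>q'}\int H_q\to0$ as $q'\to\infty$, uniformly in $(a,s)$. It suffices to check this for each $\bet_n$. For fixed $n$, a large value of $q_n$ forces $|\det DT^n(p_0)|$ to be small. The measure of $\{|\det DT^n|\le\varepsilon\}$ is upper semicontinuous in $a$ and decreases to $0$ with $\varepsilon$. By Dini's theorem it does so uniformly in $a$.
\end{proof}

The function $\Lambda$ is convex with $\Lambda(0)=0$. For small $(a,s)$ there is a unique $\tau>0$ with $\Lambda(\tau)=s$, and $\tau\to0$ as $(a,s)\to(0,0)$. For $t\ge0$ put
\[
D(t)=\frac{1-e^{\Lambda(t)-s}}{\tau-t}>0,
\]
extended continuously to $t=\tau$. We write $\hat u(t)=\int u(\cdot,z)e^{tz}\,dz$, which is a function on $\T^d$.

\begin{proposition}\label{p:laplace}
There is $t_0>0$ such that, for small $(a,s)$ and $0\le t\le t_0$,
\begin{equation}\label{e:uhat}
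\hat u(t)=\frac{\Gamma(t)}{D(t)}\,v_t+w_t .
\end{equation}
Here $t\mapsto\Gamma(t)\in\R$ and $t\mapsto w_t\in C^1(\T^d)$ are bounded and Lipschitz, uniformly in $(a,s)$. In particular,
\begin{equation}\label{e:mass}
\int e^{tz}h=\frac{\Gamma(t)}{D(t)}+\bO(1).
\end{equation}
\end{proposition}

\begin{proof}
Put $f=u-e^{-s}\bar Lu$, which is supported in $\{z\le z_0+W\}$. We have $H_0=\rho/R+e^{-s}L(u+\psi_0H_1)$. So on $\{z\le z_0-1\}$,
\[
f=\rho/R+e^{-s}(L-\bar L)u+e^{-s}L(\psi_0H_1).
\]
By \eqref{e:Hbound}, the derivatives of $u$ up to order two are $\bO(e^{-z/W})$. As $W\ge2$, the function $(L-\bar L)u$ and its first derivatives are $\bO(e^{z/2})$. Together with Lemma~\ref{l:tail}, this gives
\[
\int(1+z^2)\|f(\cdot,z)\|_{C^1}\,dz\le C .
\]
Hence $t\mapsto\hat f(t)\in C^1(\T^d)$ is bounded on $[0,1]$, along with its first two derivatives.

Since $\|\bH\|_{(0)}<\infty$, the map $t\mapsto\hat u(t)\in C^1(\T^d)$ is defined and continuous for $t\ge0$. The transform of $\bar Lu$ is $\mathcal L_t\hat u(t)$, so that
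\[
\hat f(t)=(1-e^{-s}\mathcal L_t)\,\hat u(t).
\]
Take $t_0$ so small that, by \eqref{e:RPF}, the powers of $\mathcal L_t$ on $\ker\omega_t$ decay at a uniform exponential rate for $0\le t\le t_0$. The component of $\hat u(t)$ in $\ker\omega_t$ is then
\[
w_t=\sum_{n\ge0}e^{-sn}\mathcal L_t^n\big(\hat f(t)-\omega_t(\hat f(t))v_t\big),
\]
which is bounded and Lipschitz in $t$. For the other component we have
\[
\omega_t(\hat f(t))=(1-e^{\Lambda(t)-s})\,\omega_t(\hat u(t)).
\]
The left side is bounded in $C^2[0,t_0]$, and the right side vanishes at $t=\tau$. So $\Gamma(t)=\omega_t(\hat f(t))/(\tau-t)$ is bounded and Lipschitz, and \eqref{e:uhat} holds. Integrating over $\T^d$ and using Lemma~\ref{l:tail} gives \eqref{e:mass}.
\end{proof}

\begin{lemma}\label{l:limit}
Let $a_*\ge0$ be small. Each sequence $(a,s)\to(a_*,0)$ has a subsequence along which $1/R\to\beta$, $\Gamma\to\Gamma_*$ uniformly, and $h\Rightarrow h_*$. The limits have the following properties.
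\begin{enumerate}
\item $h_*=\beta\rho+L(\theta h_*)$, with $L$ taken at the parameter $a_*$.
\item If $\beta=0$, then $h_*$ has a positive lower bound on a ball of radius $r$ with center in $\{z\le z_0\}$.
\item If $a_*>0$, then $\int h_*<\infty$.
\item If $a_*=0$, then
\begin{gather}
\int e^{tz}h_*=\frac{2\Gamma_*(0)}{\sigma^2t}+\bO(1),\qquad t\downarrow0,\label{e:pole}\\
(1-e^{-s})\int G=\big(\Gamma_*(0)+o(1)\big)R\tau\quad\text{along the subsequence.}\label{e:flux}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{l:tail} and the Arzel\`a--Ascoli theorem give a subsequence along which $1/R$ and $\Gamma$ converge, and $h$ converges in $L^1$ on compact sets. We have $\tau\to0$. So $D(t)\to(e^{\Lambda(t)}-1)/t>0$ for fixed $t>0$, with $\Lambda$ taken at $a_*$. By \eqref{e:mass}, $\int e^{tz}h$ stays bounded for every $t>0$. This implies $h\Rightarrow h_*$, and
\[
\int e^{tz}h_*=\frac{t\,\Gamma_*(t)}{e^{\Lambda(t)}-1}+\bO(1).
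\]
Item (3) and \eqref{e:pole} follow. If $a_*=0$, then $D(0)\le s/\tau=\lambda+\bO(\tau)$ tends to $0$. So \eqref{e:mass} at $t=0$ gives \eqref{e:flux}.

For (1), pass to the limit in $h=\rho/R+e^{-s}L(\theta h)$, tested against continuous functions with compact support in $M\setminus N$. If $\beta=0$, then eventually $Z(\bH)=1$ and $\|\bH\|_{(1)}\le6C_1$. Lemma~\ref{l:locate} then applies to $g=\sum_q2^{-q}H_q\le h$, and (2) follows.
\end{proof}

\section{The supercritical case}

\begin{proof}[Proof of Theorem~\ref{t:super}]
Here $\theta\equiv1$ and $(1-e^{-s})\int G=1$. By \eqref{e:BC}, the set $\mathcal I$ has full measure. We prove the theorem for $T_a=F_a^{n_0}$, and return to $F_a$ in the last part.

\medskip\noindent{\sc Part 1 (Invariant measures).}
Let $a_*\ge0$ be small, and take a limit as in Lemma~\ref{l:limit}. Then $h_*\ge\beta\sum_nL^n\rho$. By Lemma~\ref{l:barrier}(1), the series has infinite integral over $\{z\ge z_1\}$. So $\beta=0$ and $h_*=Lh_*$. By Lemmas~\ref{l:limit}(2) and~\ref{l:balls}(1), $h_*$ has a positive lower bound on each compact subset of $\{z\le z_2\}$. For $a_*>0$ it is integrable. For $a_*=0$ it is not integrable, by Lemma~\ref{l:barrier}(2), and then \eqref{e:pole} gives $\Gamma_*(0)>0$.

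Let $\mu$ be any absolutely continuous invariant measure that is finite on compact subsets of $M\setminus N$. Put $\Omega=\bigcup_nT^n(U)$. Proposition~\ref{p:sets} shows that almost every orbit enters $U$. So the sets $T^{-n}(M\setminus\Omega)$ decrease to a null set. They all have the same finite $\mu$-measure, hence $\mu$ is carried by $\Omega$. On $\Omega$ the map $T$ is conservative and ergodic, so $\mu$ is unique up to a factor \cite[Theorem~1.5.6]{Aar}. For $a_*>0$, the basin of the normalized measure contains almost all of $U$, and thus almost all of $M$.

For $a_*=0$, let $\mu_0$ have density $h_*/\Gamma_*(0)$. By \eqref{e:pole}, $t\int x^t\,d\mu_0\to2/\sigma^2$ as $t\downarrow0$. By Karamata's theorem this is the normalization in the statement. In view of uniqueness, $\mu_0$ depends neither on the subsequence nor on $P$. This proves item (1).

\medskip\noindent{\sc Part 2 (Item (4)).}
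By \eqref{e:flux}, $R\tau\to1/\Gamma_*(0)$ along each subsequence as above. Hence $\tau G=R\tau h\Rightarrow\mu_0$ as $(a,s)\to(0,0)$. The number $\tau$ is the positive root of $\lambda\tau+b\tau^2=s$ for some $b=\sigma^2/2+o(1)$. As a function of $b$, this root satisfies
\[
\Big|\frac{d\ln\tau}{d\ln b}\Big|=\frac{b\tau^2}{s+b\tau^2}\le1 .
\]
So $\tau\sim(\sqrt{\lambda^2+2\sigma^2s}-\lambda)/\sigma^2$.

\medskip\noindent{\sc Part 3 (Items (2) and (3)).}
Fix $a>0$ and let $s\downarrow0$. The probability densities $h/\int h=(1-e^{-s})G$ converge weakly to $\mu_a$, because the basin of $\mu_a$ has full measure. By Part~1, every limit of $h$ is a positive multiple of the density of $\mu_a$. So the convergence holds in $L^1$ on compact sets, and therefore in total variation.

Now let $a\downarrow0$. Choose $s=o(\lambda^2)$ so small that $h/\int h$ is within $o(\lambda)$ of $\mu_a$ in total variation. Pass to a subsequence as in Lemma~\ref{l:limit}. We have $\tau\le s/\lambda=o(\lambda)$, so $D(b\lambda)\sim(1+b\sigma^2/2)\lambda$ for fixed $b\ge0$. By \eqref{e:mass},
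\[
\lambda\int x^{b\lambda}h\to\frac{\Gamma_*(0)}{1+b\sigma^2/2}.
\]
The case $b=0$ gives $\mu_a/\lambda\Rightarrow\mu_0$. The case $b=2j/\sigma^2$ shows that the $j$th moment of $x^{2\lambda/\sigma^2}$ tends to $1/(1+j)$. This proves item (3).

Let $\varphi$ be H\"older, with restriction $\varphi_N$ to $N$. Put
\[
\bar\varphi_t=\int\varphi_Nv_t\,dy,\qquad\Phi(t)=\int e^{tz}(\varphi-\bar\varphi_t)\,h .
\]
By \eqref{e:uhat},
\[
\Phi(t)=\int(\varphi_N-\bar\varphi_t)w_t\,dy+\int e^{tz}\big(\varphi-\varphi_N(y)\big)u+\int e^{tz}(\varphi-\bar\varphi_t)(h-u).
\]
All three terms are bounded and Lipschitz on $[0,t_0]$, uniformly along the sequence. For the second term this follows from $\varphi-\varphi_N=\bO(e^{\gamma z})$ with $\gamma>0$, and for the third from Lemma~\ref{l:tail}. We may therefore interchange the limits $a\downarrow0$ and $t\downarrow0$. Since $\bar\varphi_0=\int\varphi\,d\nu_a$, we get
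\[
\frac1\lambda\Big(\int\varphi\,d\mu_a-\int\varphi\,d\nu_a\Big)=\frac{\Phi(0)}{\lambda\int h}+o(1)\longrightarrow\lim_{t\downarrow0}\int x^t(\varphi-\bar\varphi_t)\,d\mu_0 ,
\]
with $\bar\varphi_t$ on the right taken at $a=0$. The limit does not depend on the subsequence, and item (2) follows.

\medskip\noindent{\sc Part 4 (From $T_a$ to $F_a$).}
By uniqueness, $(F_a)_*\mu_a=c\mu_a$ with $c>0$. As $c^{n_0}=1$, the measure $\mu_a$ is $F_a$-invariant. Going back to $F_a$ divides $\lambda$ and $\sigma^2$ by $n_0$, so $\mu_0$ has to be multiplied by $n_0$. With this change, items (1)--(3) carry over. For item (4), write
\[
\sum_{n\ge0}e^{-sn}L_{F_a}^n=\sum_{i<n_0}e^{-si}L_{F_a}^i\sum_{n\ge0}e^{-sn_0n}L_{T_a}^n .
\]
The operators $L_{F_a}$ are uniformly bounded on $L^1$ with weight $e^{tz}$. They converge strongly as $a\to0$, as one sees on smooth functions with compact support in the set of regular interior points of $F_0$. So item (4) carries over as well.
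\end{proof}

\section{The subcritical case}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
Consider first $a=0$. The set of points whose orbits avoid $O$ is forward invariant, and by \eqref{e:BC} it lies in $\mathcal I$. By hypothesis it misses a nonempty open subset of $U$. So it is a null set, by Proposition~\ref{p:sets}. Hence the chain is killed almost surely, and $G^0=\sum_n(L\theta)^n\rho$ satisfies $\int(1-\theta)G^0=1$.

Take a limit along $(a,s)\to(0,0)$ as in Lemma~\ref{l:limit}. Item (1) of that lemma shows that $h'=h_*-\beta G^0$ is nonnegative and that $h'=L(\theta h')$. Since $\int(1-\theta)G\le1$, we have $\int(1-\theta)h_*\le\beta$. Therefore $(1-\theta)h'=0$. It follows that $h'=Lh'$, and that $\{h'>0\}$ is a forward invariant set disjoint from $O$. So $h'=0$, that is, $h_*=\beta G^0$. By Lemma~\ref{l:limit}(2), this forces $\beta>0$.

We conclude that $R$ is bounded for small $(a,s)$. Moreover, by \eqref{e:pole},
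\[
\frac{\Gamma_*(0)}{\beta}=\lim_{t\downarrow0}\frac{\sigma^2t}2\int e^{tz}G^0=:c(P)
\]
does not depend on the subsequence. Thus \eqref{e:flux} becomes
\begin{equation}\label{e:sub}
(1-e^{-s})\int G=\big(c(P)+o(1)\big)\tau,\qquad(a,s)\to(0,0).
\end{equation}
If the density of $P$ is positive on $N$, then Lemma~\ref{l:barrier}(2) applies to $G^0\ge\rho$, and so $c(P)>0$.

Fix a small $a<0$ and let $s\downarrow0$. Then $\tau$ tends to the positive zero of $\Lambda$, which is asymptotic to $2|\lambda|/\sigma^2$ as $a\uparrow0$. The left side of \eqref{e:sub} tends to the $P$-measure of the set of points whose orbits avoid $O$. As $R$ is bounded, the integral of $G$ over any compact subset of $M\setminus N$ stays bounded. So $P$-almost every such orbit converges to $N$. This proves the first formula, since $\lambda/\sigma^2$ is the same for $T_a$ and $F_a$.

Fix a small $a>0$ and let $s\downarrow0$. Then $\tau/s\to1/\lambda$, and $\int G$ tends to the mean lifetime of the chain. The entrance time into $O$ under $F_a$ is $n_0$ times this lifetime, up to a bounded error. As $\lambda=n_0\lambda_a$, the second formula follows.
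\end{proof}

\appendix

\section{Chaotic walks}\label{a:walk}

For $F\in\mathcal S$ and real $t$, define
\[
\mathcal L_t\varphi(y)=\sum_{E(w)=y}\frac{e^{t\xi(w)}\varphi(w)}{|\det DE(w)|}.
\]
We use the Ruelle--Perron--Frobenius theorem and its perturbation theory in the following form \cite{Bal,HH,KL}. There are a number $\Lambda(t)$, a positive function $v_t\in C^1(\T^d)$ and a measure $\omega_t$ of full support, with $\int v_t\,dy=\omega_t(v_t)=1$, such that
\begin{equation}\label{e:RPF}
\big\|e^{-n\Lambda(t)}\mathcal L_t^n\varphi-\omega_t(\varphi)v_t\big\|_{C^1}\le C\vartheta^n\|\varphi\|_{C^1}
\end{equation}
for some $\vartheta<1$. The objects $\Lambda,v_t,\omega_t$ are analytic in $t$, and $v_0$ is the density of $\nu$. The function $\Lambda$ is convex, with
\[
\Lambda(t)=\lambda t+\tfrac12\sigma^2t^2+\bO(t^3).
\]
For $|t|\le1$, the constants in \eqref{e:RPF}, the bounds on $v_t$ and $1/v_t$, and the bounds on derivatives in $t$ are locally uniform in $F$. The function $\Lambda$ with its derivatives, and $v_t$ in the supremum norm, depend continuously on $F$.

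If $F$ is neutral, then $\Lambda(t)>0$ for $t\ne0$, and $\Lambda'(-1)<0$. The number $\Lambda'(-1)$ is the average of $\xi$ for an invariant measure. As periodic measures are dense, $\xi$ then has negative average on some periodic orbit.

Let $A$ be the integer matrix induced by $E$ on homology. It is expanding, so $A-I$ is invertible.

\begin{lemma}\label{l:cover}
If $F$ is neutral, the forward images under $\bar F$ of any open ball cover $\T^d\times\R$.
\end{lemma}

\begin{proof}
The function $\xi$ is called aperiodic if the equation $e^{it\xi}=e^{ib}\,g\circ E/g$ has no solution with $t\ne0$, $b\in\R$ and $g$ continuous of modulus one. For aperiodic $\xi$ with $\lambda=0$, the local limit theorem \cite{GH,HH} states that
\[
\sigma\sqrt{2\pi n}\;L_{\bar F}^n\rho(y,z)\to v_0(y)\int\rho
\]
at every point. Here $\rho(y,z)=\rho_1(y)\rho_2(z)$ with $\rho_1\in C^1(\T^d)$ and $\rho_2\in C_c(\R)$. Taking $\rho\ge0$ supported in the ball gives the lemma.

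It remains to check aperiodicity. The homotopy class of a solution $g$ is fixed by the transpose of $A$, so it is zero. Then $g$ has a continuous logarithm, and $\xi$ is cohomologous to a constant. This contradicts $\sigma^2>0$.
\end{proof}

For $w\in E^{-n}(y)$, consider the covector $\Theta_w=d(S_n\xi)(w)\circ DE^n(w)^{-1}$. It is the slope of the image under $\bar F^n$ of a horizontal plane at $w$. These slopes are bounded uniformly in $n$. Compare \cite{T1,BE} for the next lemma.

\begin{lemma}\label{l:slopes}
Suppose $\sigma^2>0$. For each $\varepsilon>0$ there is $r>0$ such that, for all large $n$, all $y$ and all covectors $\Theta$,
\[
\sum_{w\in E^{-n}(y),\ |\Theta_w-\Theta|\le r}|\det DE^n(w)|^{-1}\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $y=y_0,y_1,\dots$ be the Markov chain that moves from $y$ to $w\in E^{-1}(y)$ with probability $\pi(w)=v_0(w)/(v_0(y)|\det DE(w)|)$. The probability of $y_n=w$ is comparable to $|\det DE^n(w)|^{-1}$. The slopes $\Theta_{y_n}$ converge uniformly to
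\[
\Theta_\infty=\sum_{j\ge1}d\xi(y_j)\circ DE^j(y_j)^{-1}.
\]
The law $P_y$ of $\Theta_\infty$ depends continuously on $y$. By compactness, it suffices to show that no $P_y$ has an atom.

Suppose otherwise. The upper semicontinuous function $f(y,\Theta)=P_y\{\Theta\}$ then attains a positive maximum at some $(y,\Theta)$. It satisfies
\[
f(y,\Theta)=\sum_{E(w)=y}\pi(w)\,f\big(w,\Theta\circ DE(w)-d\xi(w)\big).
\]
So along any backward orbit of $y$, all the points $\big(y_n,(\Theta-\Theta_{y_n})\circ DE^n(y_n)\big)$ are maximum points. In particular they are bounded, which forces $\Theta_\infty=\Theta$. Hence the maximum is $1$, and $P_w$ is a point mass for all iterated preimages $w$ of $y$. These are dense, so $\Theta_\infty$ depends on $y_0$ alone.

Let $\tilde E$ be a lift of $E$ to $\R^d$, with fixed point $y_*$. Put
\[
g=\sum_{j\ge1}\big(\xi\circ\tilde E^{-j}-\xi(y_*)\big).
\]
Then $g\circ\tilde E-g=\xi-\xi(y_*)$, and $dg=\Theta_\infty$ is periodic. So $g$ is the sum of a periodic function and a linear function $l$. The equation for $g$ gives $l\circ(A-I)=0$, hence $l=0$. Thus $\xi$ is cohomologous to a constant, a contradiction.
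\end{proof}

\section{Smoothing}\label{a:smooth}

\begin{proof}[Proof of Proposition~\ref{p:smooth}]
In this proof $C$ is independent of $n$, while $C_n$ may depend on all choices made. Let $\varepsilon_1>0$, and take $r\le1$ from Lemma~\ref{l:slopes} for $F_0$ and $\varepsilon_1$. Let $\eta=\varepsilon_1r$.

Write $\Psi_w=(Y_w,Z_w)$ for the local inverse branches of $F^n$, labelled by those of the expanding map $E$ of $F_0$. Put $J_w=|\det D\Psi_w|$ and $\ell_w=dZ_w$. Choose $n$ large, and then $\mathcal U$ small and $z_*$ near $-\infty$. On a neighborhood of $F^n\{z\le z_*\}$ we then have
\[
\|DY_w\|\le\eta,\qquad|\ell_w-(dz-\Theta_w)|\le\eta,\qquad J_w\le2|\det DE^n(w)|^{-1}.
\]
In particular $|\ell_w|\le C$ and $\sum_wJ_w\le C$. Abbreviate $f_w=f\circ\Psi_w$, so that $L_F^nf=\sum_wJ_wf_w$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:L2}
\int\Big(\sum_wJ_w|f_w|\Big)^2\le C\int\sum_wJ_wf_w^2=C\|f\|_{L^2}^2 .
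\end{equation}

Let $\partial^\alpha$ be a derivative of order $k$, and let $\ell_w^\alpha$ be the corresponding product of components of $\ell_w$. Put $u=\partial_z^{k-1}\rho$ and $b=\partial_zu$. The chain rule and \eqref{e:L2} give
\[
\|\partial^\alpha L_F^n\rho\|_{L^2}\le\|S\|_{L^2}+C\eta\|\rho\|_{H^k}+C_n\|\rho\|_{H^{k-1}},\qquad S=\sum_wJ_w\ell_w^\alpha b_w .
\]
Expand $S^2$ as a sum over pairs $w,w'$. Let $\Omega_{ww'}=\ell_w\wedge\ell_{w'}$. Let $\phi_{ww'}\in[0,1]$ be a fixed smooth function of $|\Omega_{ww'}|$, equal to $0$ for $|\Omega_{ww'}|\le r/4$ and to $1$ for $|\Omega_{ww'}|\ge r/2$. We split each term using $1-\phi_{ww'}$ and $\phi_{ww'}$.

\medskip\noindent{\sc Part 1 (Nearly parallel pairs).}
If $\phi_{ww'}<1$, then $|\Theta_w-\Theta_{w'}|\le r/2+C\eta\le r$, provided $\varepsilon_1$ is small. Use $2|b_wb_{w'}|\le b_w^2+b_{w'}^2$ and Lemma~\ref{l:slopes}. These terms then contribute at most
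\[
C\varepsilon_1\int\sum_wJ_wb_w^2\le C\varepsilon_1\|\rho\|_{H^k}^2 .
\]

\noindent{\sc Part 2 (Transverse pairs).}
We have $d(u_w)=b_w\ell_w+\bO(\eta|Du|_w)$. Where $\phi_{ww'}>0$, it follows that
\[
b_wb_{w'}=\frac{\langle d(u_w)\wedge d(u_{w'}),\Omega_{ww'}\rangle}{|\Omega_{ww'}|^2}+\bO\Big(\frac\eta r\,|Du|_w|Du|_{w'}\Big).
\]
By \eqref{e:L2}, the error terms contribute at most $C\varepsilon_1\|\rho\|_{H^k}^2$. The main terms add up to
\[
I=\sum_{w,w'}\sum_{i,j}A^{ij}_{ww'}\,\partial_i(u_w)\,\partial_j(u_{w'}),
\]
where the coefficients are antisymmetric in $i,j$ and have $C^1$ norm at most $C_n$. The vector field
\[
V^i=\sum_{w,w'}\sum_jA^{ij}_{ww'}\,u_w\,\partial_j(u_{w'})
\]
does not depend on the labelling of the branches. So it is globally defined, and it has compact support. By antisymmetry, the second derivatives of $u_{w'}$ cancel in its divergence:
\[
\operatorname{div}V=I+\sum_{w,w'}\sum_{i,j}(\partial_iA^{ij}_{ww'})\,u_w\,\partial_j(u_{w'}).
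\]
Hence $|\int I|\le C_n\|\rho\|_{H^{k-1}}\|\rho\|_{H^k}$.

\medskip\noindent{\sc Part 3 (Conclusion).}
Derivatives of $L_F^n\rho$ of order less than $k$ are bounded in $L^2$ by $C_n\|\rho\|_{H^{k-1}}$. Altogether,
\[
\|L_F^n\rho\|_{H^k}\le C\sqrt{\varepsilon_1}\,\|\rho\|_{H^k}+C_n\|\rho\|_{H^{k-1}} .
\]
Splitting the Fourier transform into low and high frequencies gives $\|\rho\|_{H^{k-1}}\le\varepsilon_2\|\rho\|_{H^k}+C(\varepsilon_2)\|\rho\|_{L^1}$ for each $\varepsilon_2>0$. Take $\varepsilon_1$ and then $\varepsilon_2$ small.
\end{proof}

\section{Maps on the annulus}\label{a:annulus}

We prove Theorems~\ref{t:annulus} and~\ref{t:logistic} together. Assume the cone condition and the hypothesis on admissible arcs, but allow critical points. In the coordinates $(y,\zeta)$ the derivatives of $F_a$ are bounded and depend continuously on $a$. So the cone condition persists for small $a$, with a slightly smaller $\beta_0$.

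We use standard pairs \cite{Dol}. Give a horizontal circle its Lebesgue probability measure. By cutting images into pieces, we obtain increasing finite partitions $\mathcal F_n$ of the circle into arcs with the following property: $F_a^n$ maps each arc onto a graph $\zeta=\gamma(y)$ over an interval in $\R$ of length between $1$ and $2$. Let $\ell_n$ be the conditional law of $F_a^n(p)$ given $\mathcal F_n$. We have $|\gamma'|\le\varkappa/\beta_0$. By the usual distortion estimates, $\gamma'$ and the logarithm of the density of $\ell_n$ have Lipschitz constant at most some $C_*$, independent of $n$, $a$ and the circle.

A probability measure on a graph with these bounds is a \emph{standard pair}. The standard pairs that meet a given compact set form a compact space. The same cutting can be started from any standard pair. The resulting \emph{descendants} satisfy the same bounds with a larger, still uniform, constant. Let $\mathcal P_a$ be the set of all $\ell_n$, $n\ge1$, obtained from horizontal circles. We will assume that there is $\gamma_0>0$ with
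\begin{equation}\label{e:flat}
\ell\{|\det DF_a|<\varepsilon\}\le C\varepsilon^{\gamma_0}\qquad\text{for }\varepsilon>0,\ \ell\in\mathcal P_a\cup\{\Leb\}.
\end{equation}
This is trivial in the absence of critical points.

The first lemma adapts the use of a Poisson equation and optional stopping in \cite{HR}.

\begin{lemma}\label{l:infinite}
Let $a=0$. There are $\zeta_0<0$ and $D_0>0$ with the following property. If $\zeta_1\le\zeta_0$ and a descendant $\ell_0$ of a standard pair lies in $\{\zeta\le\zeta_1-D_0\}$, then the escape time from $\{\zeta\le\zeta_1\}$ has infinite mean under $\ell_0$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection to $y$. For a descendant $\ell$, the density of $\pi_*\ell$ has a uniform positive lower bound and uniformly bounded variation. By exponential decay of correlations,
\[
V(\ell)=\int\zeta\,d\ell+\sum_{n\ge0}\int\xi\circ E^n\circ\pi\,d\ell
\]
is well defined. It differs by a bounded amount from the values of $\zeta$ on $\ell$. It is linear in $\ell$, and
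\begin{multline*}
V((F_0)_*\ell)-V(\ell)=\int(\zeta\circ F_0-\zeta-\xi\circ\pi)\,d\ell\\
+\sum_{n\ge0}\int\big(\xi\circ E^n\circ\pi\circ F_0-\xi\circ E^{n+1}\circ\pi\big)\,d\ell .
\end{multline*}
For $\ell$ near $N$, the first integral is $\bO(e^{V(\ell)})$, and the $n$th term of the series is $\bO(\min\{\vartheta^n,C^ne^{V(\ell)}\})$. So the total is $\bO(e^{tV(\ell)})$ for some $t\in(0,1)$.

Let $\ell_n$ be the random sequence of descendants of $\ell_0$. Put $V_n=V(\ell_n)$ and $Y_n=\int e^{t\zeta}\,d\ell_n$. Then $V_n$ has bounded increments, with conditional drift $\bO(Y_n)$ near $N$. Since $\Lambda(t)>0$, we have $\int e^{tS_l\xi}\,dy\to\infty$ as $l\to\infty$. So there are $l$ and $\zeta_0$ such that $\mathbb E(Y_{n+l}\mid\mathcal F_n)\ge2Y_n$ whenever $\ell_n$ lies in $\{\zeta\le\zeta_0\}$.

Let $S$ be the first multiple of $l$ for which $\ell_S$ meets $\{\zeta>\zeta_1-C_l\}$. Here $C_l$ is so large that $\ell_n$ lies in $\{\zeta\le\zeta_1\}$ for all $n\le S$. Summing the inequality for $Y$ gives $\mathbb E\sum_{n<S,\ l\mid n}Y_n\le1$, and hence $\mathbb E\sum_{n<S}Y_n\le C$. If $\mathbb E(S)$ were finite, optional stopping would give $\mathbb E(V_S)-V_0\le C$. But $V_S-V_0\ge D_0-C$, a contradiction for large $D_0$.
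\end{proof}

\begin{lemma}\label{l:gibbs}
Let $a_j\to0$, $n_j\to\infty$ and $\ell^j\in\mathcal P_{a_j}$. Let $\mu$ be a weak limit on $M$ of the measures $\frac1{n_j}\sum_{i<n_j}(F_{a_j}^i)_*\ell^j$. Then $\mu$ is carried by $N\cup F_0(\overline O)$, or by $N\cup N'$ if there is a repelling second boundary. In the latter case its restriction to $N'$ is absolutely continuous and invariant.
\end{lemma}

\begin{proof}
The measure $\mu$ is $F_0$-invariant and $\pi_*\mu$ is absolutely continuous, which gives the last assertion. Let $\mu'$ be the restriction of $\mu$ to the set where $\zeta$ is finite. It is invariant. By local compactness of the space of standard pairs, $\mu'=\int\ell\,dQ(\ell)$ for a finite measure $Q$ on that space. It suffices to show that $\mu'$ is carried by $\overline O$.

Suppose not. Then a set of pairs of positive $Q$-measure contain an arc outside $\overline O$. By invariance, $\mu'(F_0^{-n}(O)\setminus O)=0$ for all $n$. So for almost all of these pairs the images of the arc avoid $O$, and hence accumulate on $N$.

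Choose $\zeta_1\le\zeta_0$ such that a set of these pairs of positive measure lie in $Y=\{\zeta>\zeta_1\}$. Let $r_Y$ be the first return time on $Y$, extended by zero. Each such pair $\ell$ has a descendant in $\{\zeta\le\zeta_1-D_0\}$, at some time $n$. By Lemma~\ref{l:infinite}, $\int\sum_{i<n}r_Y\circ F_0^i\,d\ell=\infty$. One value of $n$ serves for a set of pairs of positive measure, so $\int r_Y\,d\mu'=\infty$. This contradicts Kac's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:annulus}]
We use \eqref{e:flat} in place of the absence of critical points. Let $U$ and $\delta$ be given. Take a Lipschitz function $\phi:M\to[0,1]$ that equals $1$ outside $U\cup O$ and $0$ on $N\cup F_0(\overline O)$. Put
\[
\varphi_a=\phi\cdot\big(1+\big|\ln|\det DF_a|\big|\big)+C'(\zeta^+\circ F_a-\zeta^+),\qquad\zeta^+=\max\{\zeta,0\}.
\]
The last term vanishes unless there is a repelling second boundary. In that case it extends to a Lipschitz function on $M$ that vanishes near $N$. Its average for the absolutely continuous invariant measure on $N'$ is negative, and we choose $C'$ so that the same holds for $\varphi_0$. If $F_a^n(p)\notin O$, then no earlier iterate is in $O$, and
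\[
B_n^U(p)\le\sum_{i<n}\varphi_a(F_a^ip)+C'\zeta^+(p).
\]
Both $\zeta^+$ and $\varphi_a$ have exponential tails under $\Leb$. So it suffices to show that, uniformly over horizontal circles, $\sum_{1\le i<n}\varphi_a\circ F_a^i\ge\delta n/2$ has probability $\bO(n^{-4})$.

There are $l$ and $a_0>0$ such that
\begin{equation}\label{e:average}
\int\frac1l\sum_{i<l}\varphi_a\circ F_a^i\,d\ell\le\frac\delta8\qquad\text{for }|a|\le a_0,\ \ell\in\mathcal P_a .
\end{equation}
Otherwise we would obtain a limit $\mu$ as in Lemma~\ref{l:gibbs} with $\int\varphi_0\,d\mu\ge\delta/8$, as \eqref{e:flat} gives uniform integrability. By that lemma, however, $\int\varphi_0\,d\mu\le0$.

Define $\tilde\varphi\le\varphi_a$ by replacing $|\det DF_a|$ with $\max\{|\det DF_a|,n^{-5/\gamma_0}\}$. By \eqref{e:flat}, this changes our sum with probability at most $Cn^{-4}$. The function $\tilde\varphi$ is $\bO(\ln n)$, and its Lipschitz constant is polynomial in $n$. Put
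\[
X_i=\frac1l\sum_{j<l}\tilde\varphi\circ F_a^{i+j},\qquad X_i'=\mathbb E(X_i\mid\mathcal F_{i+n'}),\qquad n'=\lceil C\ln n\rceil .
\]
For $C$ large enough we have $|X_i-X_i'|\le1/n$. By \eqref{e:average}, $\mathbb E(X_i'\mid\mathcal F_i)\le\delta/8$ for $i\ge1$. Along each residue class of $i$ modulo $n'$, the variables $X_i'-\mathbb E(X_i'\mid\mathcal F_i)$ are martingale differences of size $\bO(\ln n)$. By Azuma's inequality, $\sum_{1\le i<n}X_i'\ge\delta n/4$ has probability at most $n'\exp(-cn/\ln^3n)$. This sum differs from $\sum_{1\le i<n}\tilde\varphi\circ F_a^i$ by $\bO(\ln n)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:logistic}]
We have $\lambda_a=a$, and $F_0$ is neutral. With $\zeta=\ln x$, the fiber map is
\[
\zeta\mapsto\zeta+a+\xi(y)+\ln(1-e^\zeta).
\]
Its derivative $1-x/(1-x)$ has modulus at most some $m'<m$ on $[0,x_+]$. So the cone condition holds if $\max|\xi'|+m'\varkappa<m\varkappa$. Since $x(1-x)\le x$, the fibers over a periodic orbit with negative average of $\xi$ are attracted to $N$. Some image of each admissible arc crosses these fibers.

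It remains to prove \eqref{e:flat}, where $\det DF_a=me^{a+\xi(y)}(1-2x)$. For $\Leb$ this is clear. For the pairs we use analyticity, as in \cite{HS}. The $n$th image of a horizontal circle lifts to the graph of a function $\gamma_n$ on $\R$, with
\[
\gamma_{n+1}(y)=\gamma_n(y/m)+a+\xi(y/m)+\ln\big(1-e^{\gamma_n(y/m)}\big).
\]
We claim that, for small $\varepsilon_0$, each $\gamma_n$ extends holomorphically to the strip $|\operatorname{Im}y|<\varepsilon_0$, with $|\gamma_n'|\le\varkappa$. Indeed, this bound keeps the values of $\gamma_n$ within $\varkappa\varepsilon_0$ of $(-\infty,\ln x_+]$. The strict inequality for $\varkappa$ persists there, and gives the bound for $\gamma_{n+1}$.

So the functions $1-2e^{\gamma_n}$, $n\ge1$, and their real translates form a bounded family of holomorphic functions on the strip. Each interval of length $m$ contains a point $y$ with $\xi(y/m)\le0$, and there $e^{\gamma_n(y)}\le e^a/4\le1/3$. Hence no limit of the family vanishes identically. By compactness, there are $j_0$ and $c>0$ such that at each real point, each function in the family has a derivative of some order $0\le j\le j_0$ with modulus at least $c$. Together with the uniform bounds on all derivatives, this gives \eqref{e:flat} with $\gamma_0=1/j_0$. The proof of Theorem~\ref{t:annulus} now applies.
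\end{proof}

\end{document}
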